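# Higher derivative arithmetic Siegel–Weil: Local Archimedean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen's Archimedean local arithmetic Siegel–Weil formula expresses the first derivative of a normalized Whittaker function on $U(m,m)$, at one point, as the integral of a Green current. We show that it is the linear term of a pair of identities valid for all $s$ in a vertical strip. Solving these identities expresses the derivatives of every order, central or off-central, as convergent iterated Green integrals. The result holds for every nonsingular Hermitian matrix $T$. If $T$ has $b$ negative eigenvalues, the $b$-th derivative is a single integral over the Hermitian symmetric domain of $U(n-b,b)$.

## 1. Introduction

### 1.1. Arithmetic Siegel–Weil

Fix integers $1\le m\le n$, and put $d=n-m$ and $s_0=d/2$. For a nonsingular $m\times m$ Hermitian matrix $T$, let $W^*_T(s)^\circ_n$ be the normalized Archimedean Whittaker function of [Ch, §3.3]. It is the Archimedean factor in the $T$-th Fourier coefficient of a weight $n$ Siegel Eisenstein series on $U(m,m)$. We absorb a factor $4\pi$ into all Hermitian forms and write
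$$W_s(T):=W^*_{T/4\pi}(s)^\circ_n .$$
An integral formula is recalled in (3.2). The *index* of $T$ is its number of negative eigenvalues.

Let $V$ be a Hermitian space of signature $(n-1,1)$, and let $\mathcal D$ be the ball of negative lines in $V$. Write $c=c_1(\widehat{\mathcal E}^\vee)$ for the Chern form of the dual tautological bundle. A tuple $\underline x\in V^m$ with nonsingular Gram matrix $T$ has a Green current $[\xi(\underline x)]$, the star product of Kudla's Green functions. Chen [Ch, Theorem 4.1] proved that
$$\int_{\mathcal D}[\xi(\underline x)]\wedge c^{\,d}=\frac{d}{ds}\Big|_{s=-s_0}W_s(T)\tag{1.1}$$
when $d\le1$ or $T$ is not positive definite. He deduced this by a limiting argument from the case $d=0$, which is due to Liu [Liu11].

The first formula of this kind is Kudla's [Ku]. Garcia and Sankaran [GS] treated compact Shimura varieties of types $O(p,2)$ and $U(p,1)$, and Bruinier and Yang [BY] proved a local orthogonal formula. More recently, Liu [Liu26] allowed general weights on Shimura curves, and Chen and Zhu [CZ] treated all Fourier coefficients on a product of modular curves.

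These results concern first derivatives. They give no information on the leading term of $W_s(T)$ when $T$ has index at least $2$, since the first derivative then vanishes. Over function fields, Feng, Yun and Zhang [FYZ] interpret the $r$-th central derivative using shtukas with $r$ legs; see [FHM] for co-rank $1$. We know of no earlier Archimedean formula of this type for $r>1$. The aim of this paper is to prove one for all $r$.

### 1.2. Higher Archimedean local arithmetic Siegel–Weil

Given any nonsingular $T$, let $V$ have Gram matrix $\operatorname{diag}(T,1_d)$, and let $\underline x$ consist of the first $m$ basis vectors. On the manifold $\mathcal D_1(V)$ of negative lines, $\underline x$ defines a column $L$ of sections of $\mathcal E^\vee$. Form the matrix of even differential forms
$$\mathbf R=LL^*-\frac{\mathrm i}{2\pi}\nabla L\wedge(\nabla L)^* .$$
The Kudla–Millson form and its transgression are components of $e^{-\operatorname{tr}\mathbf R}(1-c)^{-1}$ and $e^{-\operatorname{tr}\mathbf R}(1-c)^{-2}$. We turn the Green integral into an operator on functions of $T$:
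$$(\mathsf PF)(T)=\int_1^\infty\!\!\int_{\mathcal D_1(V)}\frac{e^{-\tau\operatorname{tr}\mathbf R}}{(1-c)^2}\,F(T+\tau\mathbf R)\,\frac{d\tau}{\tau}.\tag{1.2}$$
The degree zero part of $T+\tau\mathbf R$ is the Gram matrix of $\underline x$ after the Hermitian form is multiplied by $1-\tau$ along a negative line. We therefore regard $\mathsf P$ as a Hecke operator with one leg. A companion operator $\mathsf Q$ modifies the form along positive lines.

Let $\mathbf 1$ be the characteristic function of the positive definite cone, and set
$$\lambda=\frac{\sin\pi(s+s_0)}{\pi}.$$

**Theorem.** *Let $T$ be nonsingular, of any index $b$.*

1. *For $|\operatorname{Re}s|<s_0+1$ we have $\;b\,W_s(T)=\lambda\,(\mathsf PW_s)(T)$.*
2. *The derivatives of $W_s(T)$ of order less than $b$ vanish at $s=-s_0$, and*
$$\frac{d^b}{ds^b}\Big|_{s=-s_0}W_s(T)=(\mathsf P^b\mathbf 1)(T).$$
3. *Near each of the points $s=-s_0,-s_0+1,\dots,s_0$, there is a convergent expansion*
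$$W_s(T)=\sum_{r\ge0}\lambda^r\,(\mathsf I_rG_s)(T).$$

Here $\mathsf I_r$ is an explicit rational combination of words of length $r$ in $\mathsf P$ and $\mathsf Q$. The function $G_s$ is a Gaussian integral over the symmetric domain of $U(m,d)$. It is polynomial in $s$ and equals $\mathbf 1$ when $m=n$. In particular,
$$\frac1{r!}\frac{d^r}{d\lambda^r}\Big|_{s=0}W_s(T)=(\mathsf I_r\mathbf 1)(T)\qquad(m=n,\ r\ge0).$$

The full statement, which includes a counterpart of (1) for positive definite $T$, is Theorem 4.1. Every case of (1.1) is a linear term of that theorem (§4.5), and neither Chen's nor Liu's formula is used in the proof. The comparison with shtukas is only an analogy: we do not construct an arithmetic intersection theory with several legs.

### 1.3. Strategy

We identify the Hecke operators with leading Taylor coefficients of Riesz distributions. Harish-Chandra's integral formula then shows that they act on one eigenvalue at a time. The function $W_s$ is a determinant of Tricomi functions, and the theorem reduces to Cauchy's formula for these functions on a slit plane.

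Several ingredients are borrowed. Our forms are of Mathai–Quillen type [MQ], and the integral over $\tau$ follows the Green form of [GS]. To pass from $m=n$ to $m<n$, we let auxiliary vectors tend to zero, which is Chen's limiting method. Determinantal formulas for hypergeometric functions of Hermitian argument are classical [GR], as is the Stieltjes representation of Tricomi's function.

## 2. Hermitian domains

### 2.1. Setup

Let $\mathrm{Herm}_m$ be the space of complex Hermitian $m\times m$ matrices and $\mathrm{Herm}_m^\times$ its nonsingular locus. We use Lebesgue measure in the entries on and above the diagonal. A function is *invariant* if it is invariant under conjugation by $U(m)$. We then also view it as a function of the eigenvalues $t=(t_1,\dots,t_m)$. Put
$$\Delta(t)=\det(t_i^{\,j-1}),\qquad \Delta_d(t)=\det(t_i^{\,d+j-1}).$$

Let $V$ be a nondegenerate Hermitian space of dimension $n$, with pairing conjugate-linear in the first variable. Let $\mathcal D_k(V)$ be the open subset of the Grassmannian formed by the negative definite $k$-planes. It is the Hermitian symmetric domain of $U(V)$ when $k$ is the index of $V$. Give the tautological bundle $\mathcal E$ the metric $-(\,,)$, and let $\Theta=\frac{\mathrm i}{2\pi}\nabla^2$ be the normalized curvature of $\mathcal E^\vee$. Thus $\Theta=c$ when $k=1$.

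Let $\underline x\in V^m$ have Gram matrix $T$. Each $(x_i,-)$ is a holomorphic section of $\mathcal E^\vee$. At $z\in\mathcal D_k(V)$, choose bases $w$ of $z$ and $e$ of $z^\perp$ with Gram matrices $-1_k$ and $E=\operatorname{diag}(\pm1)$. Put $L=((x_i,w_p))$ and $B=((x_i,e_q))$, so that $T=BEB^*-LL^*$. For a self-adjoint endomorphism $\tau$ of $z$, define
$$R^\tau=L\tau L^*,\qquad R=LL^*,\qquad S=\frac{\mathrm i}{2\pi}\nabla L\wedge(\nabla L)^*,\qquad \mathbf R=R-S .$$
Here $\nabla L$ is the matrix of covariant derivatives of the sections, evaluated on $w$. These four matrices are independent of the bases.

Use the chart $\zeta\mapsto\operatorname{span}(w+e\zeta)$, and put $N=\frac{\mathrm i}{2\pi}d\zeta\wedge d\zeta^*$. The metric in the frame $w+e\zeta$ is $1-\zeta^*E\zeta$. At $\zeta=0$ we therefore have $\nabla L=B\,d\zeta$ and ${}^t\Theta=\frac{\mathrm i}{2\pi}d\zeta^*\wedge E\,d\zeta$. Hence
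$$S=BNB^*,\qquad \operatorname{tr}\Theta^j=-\operatorname{tr}(NE)^j\ \ (j\ge1),\qquad \det(1-uNE)\det(1-u\Theta)=1.\tag{2.1}$$
Let $dz$ be the invariant measure that equals $\pi^{-k(n-k)}$ times Lebesgue measure at the center of this chart. For any square matrix $y$ of size $n-k$, the top degree component of $e^{\operatorname{tr}(yN)}$ is
$$\big[e^{\operatorname{tr}(yN)}\big]_{\rm top}=\det(y)^k\,dz.\tag{2.2}$$

A smooth function is evaluated on a matrix of even forms by Taylor expansion about the degree zero part. This expansion is finite. Integrals of forms always mean integrals of their top degree components.

### 2.2. Hecke operators

For $T\in\mathrm{Herm}_m^\times$, let $V_T^\pm$ have Gram matrix $\operatorname{diag}(T,\pm1_d)$, and let $\underline x$ be the first $m$ basis vectors. Define
$$(\mathsf H_kF)(T)=C_k\int_{\mathcal D_k(V_T^+)}\int_{\tau>1}\frac{F(T+R^\tau-S)}{\prod_{p=1}^k\det(\tau_p-\Theta)^2}\,\det(\tau)^n\,d\tau .\tag{2.3}$$
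The inner integral is over self-adjoint endomorphisms of $z$ whose eigenvalues $\tau_1,\dots,\tau_k$ all exceed $1$. The constant is $C_k=(-\pi)^{-k(k-1)/2}\prod_{j=0}^{k-1}j!$.

For $k=1$, rescaling the $(1,1)$-forms by $\tau$ gives
$$(\mathsf H_1F)(T)=\int_1^\infty\!\!\int_{\mathcal D_1(V_T^+)}\frac{F(T+\tau\mathbf R)}{(1-c)^2}\,\frac{d\tau}\tau .$$
With $\check F(X)=F(-X)$, we set
$$\mathsf PF=e^{\operatorname{tr}}\,\mathsf H_1(e^{-\operatorname{tr}}F),\qquad(\mathsf QF)(T)=(\mathsf H_1\check F)(-T).$$
The first definition is (1.2). The second is an integral over the positive lines in $V_T^-$. A word of length $r$ in $\mathsf P$ and $\mathsf Q$ is thus an iterated integral over chains $T=T_0,T_1,\dots,T_r$. Each step of such a chain is a rank one modification that changes the index by one.

### 2.3. Convergence

Work on the domain of (2.3), with $T$ of index $b$. Put
$$X=T+R^\tau,\qquad \mathbf X=X-S .$$
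Fix a Euclidean norm on $V=V_T^+$ and a Riemannian metric on the compact Grassmannian. Call a function or form *moderate* if its norm is bounded by a constant times a power of $\operatorname{tr}R^\tau$. When $T$ varies slightly, we keep $V$ and $\operatorname{span}(\underline x)$ fixed and move $\underline x$. All bounds below are then locally uniform in $T$.

No nonzero vector $v$ with $(v,v)\le0$ is orthogonal to $\underline x$. By compactness, $\sum_i|(x_i,v)|^2\gg|v|^2$ for such $v$. Taking $w$ to be an eigenbasis of $\tau$, we obtain
$$\operatorname{tr}R^\tau\gg\sum_p\tau_p|w_p|^2 .$$
Thus $\operatorname{tr}R^\tau$ is bounded away from zero and is proper on $\{(z,\tau):\tau\ge1\}$. Moreover $\tau^{\pm1}$, $\nabla L$, $S$ and $\Theta$ are moderate. In particular, (2.3) converges absolutely for $F\in C_c^\infty(\mathrm{Herm}_m)$ and for $F=e^{-\operatorname{tr}}$.

**Lemma 2.1.** *Assume $k=1$ or $d=0$. Then $X$ is nonsingular of index $b-k$, and $\det\mathbf X/\det X$ is moderate. For $\gamma<1$ and $a>0$, the function $|\det X|^{-d-\gamma}e^{-a\operatorname{tr}X}$ is integrable against $d\tau$ times the Riemannian volume.*

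*Proof.* If $d=0$, everything follows from
$$\mathbf X=(L\ B)\operatorname{diag}(\tau-1,\;E-N)(L\ B)^*$$
and (2.1).

Let $k=1$. Write $w=w^\flat+w^\#$, with $w^\flat\in\operatorname{span}(\underline x)$ and $w^\#\perp\underline x$. Then $L^*T^{-1}L=(w^\flat,w^\flat)$, so
$$\det X=-\rho\det T,\qquad \rho=\tau-1+\tau(w^\#,w^\#)>0 .$$
This gives the index of $X$. Since $S$ is an odd column times an odd row, we have
$$\frac{\det\mathbf X}{\det X}=\big(1+\operatorname{tr}(X^{-1}S)\big)^{-1},\qquad X^{-1}=T^{-1}+\frac\tau\rho\,T^{-1}LL^*T^{-1}.$$
It suffices to bound $\rho^{-1}\alpha\wedge\bar\alpha$, where $\alpha=L^*T^{-1}\nabla L$. We have
$$\alpha=(w^\flat,e\,d\zeta)=-(w^\#,e\,d\zeta).$$
The form $e\,d\zeta$ is moderate and $(w^\#,w^\#)\le\rho$, so $\rho^{-1}\alpha\wedge\bar\alpha$ is moderate.

For integrability, use the vector $v=\sqrt\tau\,w$, which is defined up to a unit scalar. Our measure is bounded by a multiple of Lebesgue measure in $v$. Here $\rho=-1-(v^\flat,v^\flat)$, and the domain is $(v^\#,v^\#)<\rho$. Integration in $v^\#$ contributes a multiple of $\rho^d$. What remains is bounded by a multiple of $\int_{\rho>0}\rho^{-\gamma}e^{-a'|v^\flat|^2}dv^\flat$ for some $a'>0$, and this is finite. ∎

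When $k=1$ or $d=0$, call a smooth invariant function $F$ on $\mathrm{Herm}_m^\times$ *tame* if, locally uniformly in $T$,
$$F(\mathbf X)=O\big(|\det X|^{-d-\gamma}e^{-a\operatorname{tr}X}\big)\quad\text{for some }\gamma<1,\ a>0.$$
For such $F$, the integral $\mathsf H_kF$ converges absolutely and is continuous in $T$.

Let $\Sigma_\pm=\{u\in\mathbb C:|\operatorname{Im}u|<\pm\operatorname{Re}u\}$. Let $\mathcal A$ be the space of holomorphic functions on $\Sigma_+\sqcup\Sigma_-$ such that
$$f(u)=O\big(|u|^{-\gamma}(1+|u|)^M\min(1,e^{\operatorname{Re}u})\big)$$
for some $0<\gamma<1$ and some $M$. For $f_0,\dots,f_{m-1}\in\mathcal A$, define the invariant real-analytic function
$$[f_0,\dots,f_{m-1}](T)=\frac{\det(f_j(t_i))}{\Delta_d(t)}\qquad(T\in\mathrm{Herm}_m^\times).$$

**Lemma 2.2.** *If $F=[f_0,\dots,f_{m-1}]$ with all $f_j\in\mathcal A$, then $e^{-\operatorname{tr}}F$ and $\check F$ are tame for $k=1$.*

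*Proof.* The map $f(u)\mapsto e^uf(-u)$ preserves $\mathcal A$. So it is enough to show that $|\det X|^{d+\gamma}F(\mathbf X)$ is moderate, where $\gamma$ is an exponent that works for all $f_j$.

Let $c_0=\min|t_i|$, and let $\eta$ be the least positive eigenvalue of $X$. The eigenvalues of $X$ interlace those of $T$. Hence all the other eigenvalues of $X$ have absolute value at least $c_0$.

Suppose $\eta\ge c_0/2$. By Cauchy's formula for divided differences, $F$ is holomorphic on the complex ball of radius $c_0/8$ about $X$, with a bound polynomial in $\|X\|$. Its derivatives at $X$ are therefore moderate.

Suppose $\eta<c_0/2$. On the same ball, $\eta$ continues as a holomorphic simple eigenvalue. The product $\Pi$ of the other eigenvalues is holomorphic, and $\Pi^{\pm1}$ are polynomially bounded. Expansion along the row belonging to $\eta$ gives, near $X$,
$$F=\sum_j\eta^{-d}f_j(\eta)F_j,$$
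where the $F_j$ are holomorphic and polynomially bounded on the ball. Since $\eta=\det/\Pi$, Lemma 2.1 shows that $\eta(\mathbf X)/\eta(X)$ is moderate. Cauchy's estimates in $\Sigma_+$ give
$$u^l\partial_u^l\big(u^{-d}f_j(u)\big)=O(u^{-d-\gamma})\qquad(0<u<c_0).$$
Hence $\eta(X)^{d+\gamma}F(\mathbf X)$ is moderate, which proves the lemma. ∎

## 3. Archimedean local Whittaker functions

### 3.1. Riesz distributions

Put $\Gamma_l(\beta)=\pi^{l(l-1)/2}\prod_{j=0}^{l-1}\Gamma(\beta-j)$. For $\operatorname{Re}\beta>l-1$, the Riesz distribution on $\mathrm{Herm}_l$ is
$$\mathcal R^l_\beta(\phi)=\frac1{\Gamma_l(\beta)}\int_{Y>0}\phi(Y)\det(Y)^{\beta-l}\,dY.$$
It continues to an entire family of tempered distributions supported on the closed cone, with Laplace transform $\det(y)^{-\beta}$ [FK, §VII.2]. In particular, $\mathcal R^l_{-k}$ is supported at $0$ for integers $k\ge0$. Comparing with (2.2) on exponentials gives
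$$\mathcal R^{n-k}_{-k}(\phi)\,dz=[\phi(-N)]_{\rm top}.\tag{3.1}$$

**Lemma 3.1.** *Let $F$ be a measurable invariant function on $\mathrm{Herm}_m$ with $e^{\operatorname{tr}/2}F$ bounded. If $T$ has distinct eigenvalues and $\operatorname{Re}\beta>m-1$, then*
$$\mathcal R^m_\beta\big(F(T+\cdot)\big)=\frac1{\Delta(t)}\int_{\mathbb R_{>0}^m}(\Delta F)(t+v)\prod_i\frac{v_i^{\beta-1}\,dv_i}{\Gamma(\beta)} .$$

*Proof.* Each side is a finite invariant complex measure applied to $e^{\operatorname{tr}/2}F$. It suffices to compare Fourier transforms. So we may take
$$F(X)=\int_{U(m)}e^{-\operatorname{tr}(ygXg^*)}\,dg,$$
where $y$ is diagonal with distinct entries of real part $1/2$. By Harish-Chandra's formula [HC], $(\Delta F)(t)$ is a constant multiple of $\det(e^{-y_jt_i})$. Both sides therefore equal $F(T)\prod_jy_j^{-\beta}$. ∎

### 3.2. Normalized local Whittaker functions

Write $\sigma=s+s_0$. Shimura's integral representation [Sh, (1.29), (4.18)], in the normalization of [Ch, §4.3], reads
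$$W_s(T)=\frac{|\det T|^{-\sigma}}{\Gamma_m(\sigma-d)}\int_{\substack{Y>0\\T+Y>0}}e^{-\operatorname{tr}Y}\det(T+Y)^\sigma\det(Y)^{\sigma-d-m}\,dY\tag{3.2}$$
for $\operatorname{Re}s\gg0$.

Let $U$ be Tricomi's function, and put
$$\Psi(u;\alpha,\alpha')=u^\alpha U(\alpha,\alpha-\alpha'+1,u)=\frac1{\Gamma(\alpha)}\int_0^\infty e^{-v}v^{\alpha-1}\Big(1+\frac vu\Big)^{-\alpha'}dv,$$
where the integral requires $\operatorname{Re}\alpha>0$. The function $\Psi$ is entire in $(\alpha,\alpha')$. The following estimates hold uniformly for $|\arg u|\le\pi$ [DLMF, §13.2(iii), (13.7.3)]:
$$\Psi=O\big(|u|^{\min(\operatorname{Re}\alpha,\operatorname{Re}\alpha')-\epsilon}\big)\ \ (u\to0),\qquad \Psi\sim\sum_{k\ge0}\frac{(\alpha)_k(\alpha')_k}{k!}(-u)^{-k}\ \ (u\to\infty).\tag{3.3}$$

For $u\in\Sigma_+$ and $0\le j<m$, define
$$f_j(u)=u^{d+j}\,\Psi(u;\sigma-d,-\sigma-j),$$
$$f_j(-u)=(-1)^d\,\frac{\Gamma(\sigma+j+1)}{\Gamma(\sigma-d)}\,\frac{e^{-u}}u\,\Psi(u;\sigma+j+1,d+1-\sigma),$$
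$$g_j(u)=\sum_{k=0}^{d+j}(-1)^k\frac{(\sigma-d)_k(-\sigma-j)_k}{k!}\,u^{d+j-k},\qquad g_j(-u)=0.$$
For $f\in\mathcal A$ and $u\in\Sigma_+$, also define
$$(\mathsf pf)(-u)=\int_0^\infty\frac{e^{-u-v}f(v)}{u+v}\,dv,\qquad(\mathsf qf)(u)=\int_0^\infty\frac{f(-v)}{u+v}\,dv,$$
with $\mathsf pf=0$ on $\Sigma_+$ and $\mathsf qf=0$ on $\Sigma_-$. Both operators preserve $\mathcal A$, because $\int_0^\infty v^{-\gamma}|u+v|^{-1}dv=O(|u|^{-\gamma})$ on $\Sigma_+$. Clearly $\mathsf p^2=\mathsf q^2=0$.

**Lemma 3.2.** *If $-1<\operatorname{Re}\sigma<d+1$, then $f_j\in\mathcal A$ and*
$$W_s=[f_0,\dots,f_{m-1}],\qquad f_j=g_j+\lambda(\mathsf p+\mathsf q)f_j.\tag{3.4}$$

*Proof.* By (3.3), on both sectors we have
$$f_j(u)=O\big(|u|^{\min(\operatorname{Re}\sigma+j,\;d-\operatorname{Re}\sigma)-\epsilon}\big)\qquad(u\to0).\tag{3.5}$$
Together with the expansion at infinity, this shows that $f_j\in\mathcal A$.

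For $\operatorname{Re}\sigma\gg0$, apply Lemma 3.1 to $F=e^{-\operatorname{tr}}\det^\sigma\cdot\mathbf 1$ and integrate row by row. Then (3.2) becomes the bracket of the functions
$$\frac{u^d|u|^{-\sigma}}{\Gamma(\sigma-d)}\int_{\max(0,-u)}^\infty e^{-v}v^{\sigma-d-1}(u+v)^{\sigma+j}\,dv\qquad(u\in\mathbb R^\times).$$
These are the $f_j$. The first identity follows by continuation in $\sigma$.

For a function $\phi$ on the slit plane and $u>0$, put
$$\operatorname{jump}\phi(u)=\frac{\phi(-u+\mathrm i0)-\phi(-u-\mathrm i0)}{2\pi\mathrm i}.$$
The integral for $\Psi$ gives
$$\operatorname{jump}\Psi(\,\cdot\,;\alpha,\alpha')(u)=\frac{u^{\alpha+\alpha'-1}e^{-u}}{\Gamma(\alpha)\Gamma(\alpha')}\,\Psi(u;1-\alpha',1-\alpha).$$
This holds first for $\operatorname{Re}\alpha>0$ and $\operatorname{Re}\alpha'<1$, and then for all parameters by continuation.

Continue $\phi_1(u)=f_j(u)$ and $\phi_2(u)=e^uf_j(-u)$ from $\Sigma_+$ to the slit plane. The reflection formula for $\Gamma$ gives
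$$\operatorname{jump}\phi_1(u)=-\lambda f_j(-u),\qquad\operatorname{jump}\phi_2(u)=-\lambda e^{-u}f_j(u).$$
Both functions are $o(|u|^{-1})$ at $0$. At infinity, $\phi_1$ differs from the polynomial defining $g_j$ by $O(|u|^{-1})$, and $\phi_2=O(|u|^{-1})$. Cauchy's formula on a keyhole contour expresses each $\phi_i$ as its polynomial part minus $\int_0^\infty\operatorname{jump}\phi_i(v)\,(u+v)^{-1}dv$. For $\phi_1$ this is the second identity on $\Sigma_+$, and for $\phi_2$ it is that identity on $\Sigma_-$. ∎

## 4. Archimedean local main theorem

### 4.1. Statement of local main theorem

For a partition $\mu$, let $\chi_\mu$ be its Schur function, $H_\mu$ its product of hook lengths, and $\mu'$ its transpose. Put $(a)_\mu=\prod_{(i,j)\in\mu}(a+j-i)$. On $\mathcal D_d(V_T^-)$, the hypergeometric series of matrix argument defines a characteristic form
$${}_2F_1(a,a';d;\Theta)=\sum_{\mu\text{ with at most }d\text{ rows}}\frac{(a)_\mu(a')_\mu}{(d)_\mu H_\mu}\,\chi_\mu(\Theta).$$
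For $T>0$, set
$$G_s(T)=\int_{\mathcal D_d(V_T^-)}e^{-\operatorname{tr}\mathbf R}\;\frac{{}_2F_1(s_0+s,s_0-s;d;\Theta)}{\det(1-\Theta)^d}.$$
Set $G_s(T)=0$ for all other $T$. If $d=0$, the domain is a point and $G_s=\mathbf 1$.

Define the *$r$-leg operators* $\mathsf I_r$ by the identity of formal power series
$$\sum_{r\ge0}\lambda^r\,\mathsf I_r=\exp(\lambda\mathsf P)\Big(\sum_{k\ge0}\frac{(-\lambda^2)^k}{k!^2}\,\mathsf Q^k\mathsf P^k\Big)^{-1}.$$
For example,
$$\mathsf I_0=1,\qquad\mathsf I_1=\mathsf P,\qquad\mathsf I_2=\tfrac12\mathsf P^2+\mathsf{QP},\qquad\mathsf I_3=\tfrac16\mathsf P^3+\mathsf{PQP}.$$

**Theorem 4.1.** *Let $1\le m\le n$, and let $T\in\mathrm{Herm}_m^\times$ have index $b$. In the following formulas, each successive integration converges absolutely.*

1. *If $|\operatorname{Re}s|<s_0+1$, then*
$$b\,W_s(T)=\lambda\,(\mathsf PW_s)(T).$$
2. *If $|\operatorname{Re}s|<s_0+1$ and $T>0$, then*
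$$\sum_{k=0}^m\frac{(-\lambda)^k}{k!}(\mathsf Q^kW_s)(T)=G_s(T).$$
3. *If $|\operatorname{Re}s|<s_0+\frac12$ and $|\lambda|<1/\pi$, then*
$$W_s(T)=\sum_{r\ge0}\lambda^r\,(\mathsf I_rG_s)(T).$$
*The series converges absolutely and locally uniformly in $s$. Only the terms with $r\in b+2\mathbb Z_{\ge0}$ can be nonzero.*
4. *The function $W_s(T)$ vanishes to order at least $b$ at $s=-s_0$, and*
$$\frac{d^b}{ds^b}\Big|_{s=-s_0}W_s(T)=(\mathsf P^b\mathbf 1)(T)=b!\,C_b\int_{\mathcal D_b(V_T^+)}\int_{\tau>1}\frac{e^{-\operatorname{tr}(R^\tau-S)}\det(\tau)^n}{\prod_{p=1}^b\det(\tau_p-\Theta)^2}\,d\tau .$$

We deduce the theorem from two propositions, which are proved in §4.3 and §4.4.

**Proposition 4.2.** *Let $T\in\mathrm{Herm}_m^\times$ have distinct eigenvalues. Suppose that $F=e^{-\operatorname{tr}}$, or that $k=1$ and $F$ is tame. Then*
$$(\mathsf H_kF)(T)=\frac1{\Delta_d(t)}\sum_{\substack{I\subseteq\{i\,:\,t_i<0\}\\|I|=k}}\int_{\mathbb R_{>0}^I}(\Delta_dF)(u_I,t_{I^c})\prod_{i\in I}\frac{du_i}{u_i-t_i}.\tag{4.1}$$
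*Here $(u_I,t_{I^c})$ is obtained from $t$ by replacing $t_i$ with $u_i$ for each $i\in I$.*

**Proposition 4.3.** *The integral defining $G_s$ converges absolutely, and $G_s=[g_0,\dots,g_{m-1}]$. For $T>0$,*
$$G_s(T)=\sum_{\kappa\subseteq(d^m)}\frac{(-\sigma)_\kappa(\sigma-d)_\kappa}{H_\kappa}\,\chi_\kappa(-T^{-1}).\tag{4.2}$$
*In particular, $G_{-s_0}=\mathbf 1$.*

*Proof of Theorem 4.1.* Let $\phi_j\in\mathcal A$. By Lemma 2.2 and Proposition 4.2, the operator $\mathsf P$ acts on $[\phi_0,\dots,\phi_{m-1}]$ by applying $\mathsf p$ to one row of $(\phi_j(t_i))$ and summing over rows. The sum over rows equals the corresponding sum over columns. The same applies to $\mathsf Q$ and $\mathsf q$. Thus
$$\begin{aligned}\mathsf P[\phi_0,\dots,\phi_{m-1}]&=\sum_j[\phi_0,\dots,\mathsf p\phi_j,\dots,\phi_{m-1}],\\ \mathsf Q[\phi_0,\dots,\phi_{m-1}]&=\sum_j[\phi_0,\dots,\mathsf q\phi_j,\dots,\phi_{m-1}].\end{aligned}\tag{4.3}$$
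These identities extend to repeated eigenvalues by continuity. Hence both operators preserve the span of the brackets, and Lemma 2.2 gives the convergence of every iterate. Since $\mathsf p^2=\mathsf q^2=0$, the operators $\exp(\lambda\mathsf P)$ and $\exp(-\lambda\mathsf Q)$ apply $1+\lambda\mathsf p$ and $1-\lambda\mathsf q$, respectively, to every $\phi_j$.

(1) By (3.4), the operator $\lambda\mathsf p$ fixes each of the $b$ rows of $(f_j(t_i))$ with $t_i<0$. It kills the other rows.

(2) By (3.4), we have $(1-\lambda\mathsf q)f_j=g_j$ on $\Sigma_+$. Now apply Proposition 4.3.

(3) Put $\mathsf h=\mathsf p+\mathsf q$, acting on $L^2(\mathbb R,e^{-u}du)$. After conjugation by $e^{-u/2}$, it interchanges the two half-lines, with kernel $e^{-(u+v)/2}/(u+v)$ in each direction. Hilbert's inequality gives $\|\mathsf h\|\le\pi$.

By (3.5), $f_j$ lies in this space when $-\frac12<\operatorname{Re}\sigma<d+\frac12$. Hence (3.4) gives
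$$f_j=\sum_{r\ge0}\lambda^r\mathsf h^rg_j .$$
The functional $\phi\mapsto(\mathsf h\phi)(u)$ is bounded on $L^2$, locally uniformly for $u\in\Sigma_\pm$. So the series also converges absolutely and locally uniformly in $u$ and $s$. It follows that
$$W_s=\sum_{r\ge0}\lambda^r\sum_{r_0+\dots+r_{m-1}=r}[\mathsf h^{r_0}g_0,\dots,\mathsf h^{r_{m-1}}g_{m-1}].$$

It remains to identify the inner sum. On functions vanishing on $\Sigma_-$, we have the formal identity
$$(1-\lambda\mathsf h)^{-1}=(1+\lambda\mathsf p)(1-\lambda^2\mathsf{qp})^{-1}.$$
Consider tensor products of $m$ such functions, and let a subscript $j$ denote the action on the $j$-th factor. By (4.3), $\mathsf P$ and $\mathsf Q$ lift to $\sum\mathsf p_j$ and $\sum\mathsf q_j$. On these tensors, $\mathsf Q^k\mathsf P^k/k!^2$ acts as $\sum_{|I|=k}\prod_{j\in I}\mathsf q_j\mathsf p_j$. Therefore
$$\prod_j(1-\lambda\mathsf h_j)^{-1}=\exp(\lambda\mathsf P)\prod_j(1-\lambda^2\mathsf q_j\mathsf p_j)^{-1}=\sum_r\lambda^r\mathsf I_r .$$
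By Proposition 4.3, the inner sum is $\mathsf I_rG_s$. Finally, $\mathsf P$ raises the index of the support by one and $\mathsf Q$ lowers it by one. This gives the restriction on $r$.

(4) We have $\lambda=\sigma+O(\sigma^3)$ and $G_{-s_0}=\mathbf 1$. Among words of length $b$, only $\mathsf P^b$ contributes at index $b$. So (3) gives the vanishing and the first equality.

The function $\mathbf 1$ is the bracket of the monomials $u^{d+j}$ on $\Sigma_+$, extended by zero. To obtain $(\mathsf P^b\mathbf 1)(T)/b!$, one applies $\mathsf p$ to all $b$ negative rows. By Proposition 4.2, the result is $e^{\operatorname{tr}T}(\mathsf H_be^{-\operatorname{tr}})(T)$. This proves the second equality for distinct eigenvalues, and continuity gives it in general. ∎

### 4.2. Computation when $n=1$

As a check, take $m=n=1$, so that every nonempty domain is a point. For $T<0$ we get
$$(\mathsf P\mathbf 1)(T)=\int_1^\infty e^{\tau T}\,\frac{d\tau}\tau=-\operatorname{Ei}(T),$$
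which is Kudla's Green function. For $T>0$ we get
$$(\mathsf{QP}\mathbf 1)(T)=-\int_1^\infty\operatorname{Ei}\big((1-\tau)T\big)\frac{d\tau}\tau=\int_0^\infty e^{-v}\log\Big(1+\frac vT\Big)\frac{dv}v .$$
This is indeed the coefficient of $s^2$ in $W_s(T)=\Gamma(s)^{-1}\int_0^\infty e^{-v}v^{s-1}(1+v/T)^s\,dv$.

### 4.3. Hecke operators and eigenvalues

*Proof of Proposition 4.2.* Let $b$ be the index of $T$. We may assume $k\le b$, since otherwise both sides vanish. All functions $F$ below are invariant.

*Step 1: $d=0$ and $F\in C_c^\infty(\mathrm{Herm}_n^\times)$.* Both sides of (4.1) involve only matrices of index $b-k$, so assume that $F$ is supported there. We compute
$$\lim_{\beta\to0}\beta^{-k}\,\mathcal R^n_\beta\big(F(T+\cdot)\big)\tag{4.4}$$
in two ways.

First use Lemma 3.1, continued analytically in $\beta$. The orthants that contribute are those reached by making exactly $k$ negative coordinates of $t$ positive. Let $I$ be the set of these coordinates. For $i\in I$, the variable $v_i$ stays away from $0$, and there $\mathcal R^1_\beta=\beta\,dv_i/v_i+O(\beta^2)$. For $i\notin I$, use $\mathcal R^1_\beta=\delta_0+O(\beta)$. Thus (4.4) is the right side of (4.1).

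For the second computation, identify $\mathrm{Herm}_n$ with Hermitian forms on $V$ using the basis $\underline x$. Suppose that $Y>0$ and that $T+Y$ is nonsingular of index $b-k$. Simultaneous diagonalization shows that $T^{-1}Y$ has exactly $k$ eigenvalues less than $-1$. Their eigenspaces span a negative plane $z$. Consequently $Y$ has a unique expression
$$Y=L\tau L^*+BY'B^*,\qquad z\in\mathcal D_k(V),\quad\tau>1,\quad Y'\in\mathrm{Herm}_{n-k},\quad Y'>0.$$

To first order in $\zeta$, the frames move as $w\mapsto w+e\zeta$ and $e\mapsto e+w\zeta^*E$. The off-diagonal block of $\operatorname{diag}(\tau,Y')$ therefore changes by $\zeta\tau+Y'E\zeta$. Since $|\det(L\ B)|^2=|\det T|$, we obtain
$$dY=\pi^{k(n-k)}|\det T|^n\,J(Y')^2\,d\tau\,dY'\,dz,\qquad J(Y')=\prod_{p=1}^k\det(\tau_p+Y'E).$$
Using $\Gamma_n(\beta)=\pi^{k(n-k)}\Gamma_k(\beta)\Gamma_{n-k}(\beta-k)$, we find
$$\mathcal R^n_\beta\big(F(T+\cdot)\big)=\frac{|\det T|^\beta}{\Gamma_k(\beta)}\int_{\mathcal D_k(V)}\int_{\tau>1}\mathcal R^{n-k}_{\beta-k}(\phi_{z,\tau})\det(\tau)^{\beta-n}\,d\tau\,dz,$$
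where $\phi_{z,\tau}(Y')=J(Y')^2F(T+R^\tau+BY'B^*)$.

Because $\operatorname{tr}R^\tau\le\operatorname{tr}Y$ and $\operatorname{tr}R^\tau$ is proper, only a compact set of pairs $(z,\tau)$ contributes. So this identity continues to all $\beta$. We have $\beta^{-k}\Gamma_k(\beta)^{-1}\to C_k$, and (2.1) gives
$$J(-N)=\frac{\det(\tau)^n}{\prod_p\det(\tau_p-\Theta)},\qquad BNB^*=S.$$
By (3.1), the limit (4.4) is therefore $(\mathsf H_kF)(T)$.

*Step 2: removing the support condition.* Suppose $k=1$ or $d=0$. We claim that if (4.1) holds on $C_c^\infty(\mathrm{Herm}_m^\times)$, then it holds for every tame $F$.

Choose $\varphi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put
$$\varphi_\epsilon(X)=\varphi(\epsilon\operatorname{tr}X^2)\big(1-\varphi(\epsilon^{-1}\det X)\big).$$
By Lemma 2.1, the forms $\varphi_\epsilon(\mathbf X)$ are moderate, uniformly for $0<\epsilon\le1$. At each point they equal $1$ once $\epsilon$ is small. Dominated convergence gives $\mathsf H_k(\varphi_\epsilon F)\to\mathsf H_kF$.

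On the right side of (4.1), each $(u_I,t_{I^c})$ is the spectrum of some $T+R^\tau$, with $z$ spanned by eigenvectors of $T$. Tameness therefore bounds the integrand by a multiple of $\prod_{i\in I}u_i^{-\gamma}e^{-au_i/2}$. So dominated convergence applies there as well, and the claim follows.

In particular, (4.1) holds on $C_c^\infty(\mathrm{Herm}_n)$ when $d=0$.

*Step 3: arbitrary $d$.* Let $F\in C_c^\infty(\mathrm{Herm}_m)$. By Schwarz's theorem [Sch], $F$ is a smooth function of $\operatorname{tr}X,\dots,\operatorname{tr}X^m$. The same expression, multiplied by a cutoff, defines an invariant $\tilde F\in C_c^\infty(\mathrm{Herm}_n)$ with $\tilde F(\operatorname{diag}(X,0))=F(X)$.

Extend $\underline x$ to a basis of $V_T^+$ with Gram matrix $\operatorname{diag}(T,\epsilon,2\epsilon,\dots,d\epsilon)$. Apply the case already proved to $\tilde F$ and this basis, and let $\epsilon\to0^+$. The extra vectors only increase $\operatorname{tr}R^\tau$, so the integrands on the left are supported in a fixed compact set. The left side thus tends to $(\mathsf H_kF)(T)$. On the right, the extra eigenvalues contribute the factor
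$$\prod_{i\in I}\prod_{l=1}^d\frac{u_i-l\epsilon}{t_i-l\epsilon}\longrightarrow\prod_{i\in I}\Big(\frac{u_i}{t_i}\Big)^d,$$
which turns $\Delta$ into $\Delta_d$. This proves (4.1) on $C_c^\infty(\mathrm{Herm}_m)$.

Step 2 now gives the tame case for $k=1$. For $F=e^{-\operatorname{tr}}$, use the cutoff $\varphi(\epsilon\operatorname{tr}X^2)$ alone and apply dominated convergence. ∎

### 4.4. The Gaussian integral for positive definite $T$

**Lemma 4.4.** *For $T>0$ and any partition $\mu$ with at most $d$ rows,*
$$\int_{\mathcal D_d(V_T^-)}e^{-\operatorname{tr}\mathbf R}\,\frac{\chi_\mu(\Theta)}{\det(1-\Theta)^d}=(d)_\mu\,\chi_{\mu'}(-T^{-1}),$$
*and the integral converges absolutely.*

*Proof.* Here $E=1_m$, and $B$ is a square matrix with $BB^*=T+R$. For an invariant polynomial $\psi$, let $\psi(\partial)$ be the constant coefficient operator in $y$ that multiplies $e^{\operatorname{tr}(yN)}$ by $\psi(N)$. Apply it to (2.2), and evaluate at $y=B^*B$, which is unitarily conjugate to $T+R$. This gives
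$$\big[e^{\operatorname{tr}S}\psi(N)\big]_{\rm top}=\big(\psi(\partial){\det}^d\big)(T+R)\,dz.\tag{4.5}$$

Choose an orthonormal basis of $V_T^-$ whose first $m$ vectors are $\underline x\,T^{-1/2}$. Write orthonormal frames of negative $d$-planes as $\binom A{A'}$. They satisfy $A'^*A'-A^*A=1$, and $R=T^{1/2}AA^*T^{1/2}$. The invariant measure on these frames is $\delta(A'^*A'-A^*A-1)\,dA\,dA'$. Since $A'$ is square, the map $A'\mapsto A'^*A'$ sends Lebesgue measure to a multiple of Lebesgue measure on the positive cone. So $dz$ is a constant multiple of $dA$ in the coordinates given by $A'=(1+A^*A)^{1/2}$. Comparison at $A=0$ shows that the constant is $\pi^{-md}$.

It follows that $\int e^{-\operatorname{tr}(yR)}dz=\det(yT)^{-d}$ for $y>0$. Hence, for every polynomial $\Phi$,
$$\int e^{-\operatorname{tr}R}\,\Phi(T+R)\,dz=\det(T)^{-d}\big(\det(1-\partial)^{-d}\Phi\big)(T),\tag{4.6}$$
with absolute convergence.

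By (2.1), we have $\chi_\mu(\Theta)\det(1-\Theta)^{-d}=\psi(N)$ for $\psi(N)=\chi_{\mu'}(-N)\det(1-N)^d$. The powers of $\det(1-\partial)$ in (4.5) and (4.6) cancel. So the integral in the lemma equals $\det(T)^{-d}\chi_{\mu'}(-\partial)\det(T)^d$.

The Laplace transform formula for spherical polynomials [FK, Lemma XI.2.3], continued in $a$, gives
$$\chi_\kappa(-\partial)\det(T)^{-a}=(a)_\kappa\,\chi_\kappa(T^{-1})\det(T)^{-a}.$$
Take $a=-d$ and use $(-d)_{\mu'}=(-1)^{|\mu|}(d)_\mu$. ∎

*Proof of Proposition 4.3.* Lemma 4.4 with $\kappa=\mu'$ gives convergence and (4.2).

For the bracket, we may take $\sigma$ generic. Put $h_k=(\sigma-d)_k/k!$, with $h_k=0$ for $k<0$. The coefficient of $u^l$ in $g_j$ is
$$h_{d+j-l}\,\frac{\Gamma(\sigma+j+1)}{\Gamma(\sigma+l-d+1)}.$$
Expand $\det(g_j(t_i))$ by the Cauchy–Binet formula. The sets of exponents are $l_i=d+i-1-\kappa_i$, with $\kappa\subseteq(d^m)$. The corresponding monomial determinant, divided by $\Delta_d$, is $\chi_\kappa(T^{-1})$. By the Jacobi–Trudi and hook-content formulas, its coefficient is
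$$\det(h_{\kappa_i-i+j})_{1\le i,j\le m}\;\prod_{i=1}^m\frac{\Gamma(\sigma+i)}{\Gamma(\sigma+i-\kappa_i)}=\frac{(\sigma-d)_\kappa}{H_\kappa}\,(-1)^{|\kappa|}(-\sigma)_\kappa .$$
This agrees with (4.2). Off the positive cone, both $G_s$ and the bracket vanish. ∎

### 4.5. The first derivative

We finish by explaining why (1.1) is the linear term of Theorem 4.1. This comparison is not used above. Let $V$ have signature $(n-1,1)$. The hypothesis of (1.1) says that either $V\cong V_T^+$ and $b=1$, or $V\cong V_T^-$ with $T>0$ and $d=1$.

In our normalization, the Green function and Kudla–Millson form of $x_j$ are
$$\xi_j=-\operatorname{Ei}(-R_{jj}),\qquad \omega_j=e^{-R_{jj}}(c+S_{jj}).$$
Put $\omega=\prod_j\omega_j$ and $\nu=\sum_je^{-R_{jj}}\prod_{i\ne j}\omega_i$. A subscript $\tau$ will mean that $\underline x$ is replaced by $\sqrt\tau\,\underline x$. Then
$$\tau\partial_\tau\xi_{j,\tau}=-e^{-\tau R_{jj}},\qquad\tau\partial_\tau\omega_{j,\tau}=-dd^ce^{-\tau R_{jj}}.$$

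Differentiate the star product and integrate by parts, as the estimates of [Ch, §2.3] permit. The terms telescope by Green's equation, leaving
$$\tau\partial_\tau\int_{\mathcal D}[\xi(\sqrt\tau\,\underline x)]\wedge c^d=-\int_{\mathcal D}\nu_\tau\wedge c^d.$$
The integral on the left tends to $0$ as $\tau\to\infty$. For $b=1$ the decay is exponential, because $\operatorname{tr}R$ is bounded away from zero. For $T>0$ it is $O(1/\tau)$, by rescaling the coordinate $A$ of §4.4. Hence
$$\int_{\mathcal D}[\xi(\underline x)]\wedge c^d=\int_1^\infty\!\!\int_{\mathcal D}\nu_\tau\wedge c^d\,\frac{d\tau}\tau .\tag{4.7}$$
The right side is the integral of the Green form of [GS] against $c^d$.

Suppose $b=1$. Since $S_{jj}^2=0$, we have
$$\big[e^{-\operatorname{tr}\mathbf R}(1-c)^{-2}\big]_{\rm top}=\nu\wedge c^d+(n-m)\,\omega\wedge c^{d-1},$$
where the last term is absent if $d=0$. By Stokes' theorem, $\int\omega_\tau\wedge c^{d-1}$ is independent of $\tau$. It tends to $0$, so it vanishes. Thus (4.7) equals $(\mathsf P\mathbf 1)(T)$, and (1.1) is the case $b=1$ of Theorem 4.1(4).

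Suppose $T>0$ and $d=1$. Then $\nu\wedge c=\sum_{j\ge1}\big[e^{-\operatorname{tr}\mathbf R}c^j(1-c)^{-1}\big]_{\rm top}$. By Lemma 4.4 and (4.2), the integral (4.7) equals
$$\sum_{j=1}^m(j-1)!\,\chi_{(1^j)}(-T^{-1})=\frac d{ds}\Big|_{s=-s_0}G_s(T).$$
Theorem 4.1(3) gives $W_s(T)=G_s(T)+O(\lambda^2)$, so this is the remaining case of (1.1).
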